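# A short proof of the normal and stable limit theorems for subgraph counts in superpositions of Bernoulli random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloznelis, Karjalainen and Leskelä proved normal and $\alpha$-stable limit theorems for the number of copies of a 2-connected graph in a union of independent Bernoulli random graphs. We give a short proof of both theorems and of their variants for cliques. The proof consists of one first-moment estimate, one application of Chebyshev's inequality, and the classical limit theorems for i.i.d. sums. It uses no large-deviation bounds. It also weakens the mixed-moment hypothesis, and removes it for cycles and for layers whose size and density are independent.

## 1. Model and results

Let $(X,Q)$ be a random vector in $\{0,1,2,\dots\}\times[0,1]$. Given $(X,Q)$, let $H$ be the Bernoulli random graph on $[X]=\{1,\dots,X\}$ with edge probability $Q$. Put $\tilde X=\min(X,n)$. A *layer* is the image of the induced subgraph of $H$ on $[\tilde X]$ under a uniformly random injection into $[n]$.

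Repeat this construction independently $m$ times, obtaining $(X_i,Q_i,H_i)$ and layers $G_i$. The *superposition* is the simple graph $G=G_1\cup\dots\cup G_m$ on $[n]$. Throughout, $n\to\infty$ and $m=\Theta(n)$.

Fix a 2-connected graph $F$ with $v\ge3$ vertices and $e$ edges. Then $e\ge v$, with equality only for cycles. We call $F$ *balanced* if each of its subgraphs on $j$ vertices has at most $je/v$ edges.

Let $\mathcal N$, $N$, $N_i$ and $\tilde N_i$ be the numbers of copies of $F$ in $G$, $H$, $H_i$ and $G_i$, respectively. If $a_F$ is the number of copies of $F$ in $K_v$, then
$$N^*:=\mathbb E(N\mid X,Q)=a_F\binom Xv Q^e .$$
Define $N_i^*$ in the same way, and put
$$S=\sum_{i=1}^m N_i,\qquad \tilde S=\sum_{i=1}^m\tilde N_i,\qquad S^*=\sum_{i=1}^m N_i^* .$$

Besides the central limit theorem, we use the classical stable limit theorem [4, §35]. It says that if $0<\alpha<2$, $a>0$ and
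$$\mathbb P(N^*>t)=(a+o(1))\,t^{-\alpha}\qquad(t\to\infty),\tag{1}$$
then there are constants $B_m$ and an $\alpha$-stable law $G_{\alpha,a}$ such that
$$m^{-1/\alpha}(S^*-B_m)\Rightarrow G_{\alpha,a}.\tag{2}$$
One can take $B_m=0$ for $\alpha<1$, $B_m=m\,\mathbb E[N^*\mathbf 1_{\{N^*\le m\}}]$ for $\alpha=1$, and $B_m=m\,\mathbb EN^*$ for $\alpha>1$.

We assume one of two mixed-moment conditions. The first is
$$\mathbb E\Big[X^{1+(v-1)\left(1-\frac1{\alpha v}\right)}Q^{v-1}\Big]<\infty. \tag{A}$$
The second is for cliques. With $t_s=\binom s2+1$, it reads
$$F=K_v\quad\text{and}\quad \mathbb E\Big[X^{s+1-\frac{t_s}{\alpha e}}\,Q^{t_s}\Big]<\infty\quad\text{for } s=1,\dots,v-1. \tag{K}$$

**Theorem.** *Let $0<\alpha\le2$ and $\mathbb EX<\infty$, and assume (A) or (K).*

*(i) If $\alpha=2$ and $0<\sigma^2:=\operatorname{Var}N<\infty$, then $(\mathcal N-\mathbb E\mathcal N)/(\sigma\sqrt m)$ converges in distribution to the standard normal law.*

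*(ii) If $\alpha<2$, $F$ is balanced and (1) holds, then $\mathcal N-S^*=o_P(m^{1/\alpha})$. Hence $m^{-1/\alpha}(\mathcal N-B_m)\Rightarrow G_{\alpha,a}$ for every centring $B_m$ that satisfies (2).*

### Previous results

The two limit laws are due to Bloznelis, Karjalainen and Leskelä [1, Theorems 1 and 2]; we follow the numbering of the arXiv version. In place of (A), they assume
$$\mathbb E\Big[X^{1+s\left(1-\frac1{\alpha e}\right)}Q^{s}\Big]<\infty\qquad\text{for } s=1,\dots,v-1.\tag{3}$$
Since $e\ge v$, the case $s=v-1$ of (3) implies (A). The exponent of $X$ in (A) is strictly smaller unless $F$ is a cycle. Condition (K) is exactly the condition of their Remarks 2 and 3. Our theorem therefore contains both of their theorems and both clique variants.

In [1], as here, $B_m$ is the centring in (2). The formula $B_m=c\ln m$ printed for $\alpha=1$ in the arXiv version is a slip, since (2) forces $B_m\sim a\,m\ln m$ in that case.

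I know of no proof of these theorems other than the one in [1]. Related limit theorems for triangles in sparse random intersection graphs appear in [2, 3]. Concentration of subgraph counts in the present model is proved in [5]. The recent paper [8] treats cliques in the binomial random intersection graph, which is a different setting.

### What is new

We keep from [1] the comparison of $\mathcal N$ with a sum over layers, and the first-moment expansion over edge colourings (see also [5]). We replace all the auxiliary lemmas of [1].

1. **The stable step.** Lemma 5 of [1] shows that $N$ and $N^*$ have the same tail. Its proof uses Janson's inequality, the upper-tail theorem of Janson, Oleszkiewicz and Ruciński [7], and a case analysis over three ranges of $Q$. We do not study the tail of $N$. We compare the sums $S$ and $S^*$ directly, and for this Chebyshev's inequality is enough.
2. **Copies that use several layers.** Lemma 1 of [1] tracks the components of the colour classes as they are glued together. We look at a single spanning unicyclic subgraph of $F$. It has $v$ edges, which is why $v$ replaces $e$ in (A).
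3. **Cliques.** Lemmas 2 and 3 of [1] rest on an edge-moving argument for extremal graphs. We use only $\sum s_j^2<(\sum s_j)^2$.

Sections 2–4 contain the complete proof. Section 5 gives a further consequence.

### Conventions

Constants $C,c>0$ do not depend on $n$ and may change from line to line. Since $\mathbb EX<\infty$,
$$\mathbb P(X>t)=o(1/t).\tag{4}$$
In both parts of the theorem we have $\alpha v>1$. This is clear in (i). In (ii), the bound $N^*\le X^v$ and (4) give $\mathbb P(N^*>t)=o(t^{-1/v})$, so (1) forces $\alpha>1/v$.

## 2. Copies that use several layers

**Proposition 1.** *If $\alpha v>1$, $\mathbb EX<\infty$, and (A) or (K) holds, then $\mathbb E|\mathcal N-\tilde S|=o(n^{1/\alpha})$.*

*Proof.* Fix a copy $F_0$ of $F$ in $K_n$. Call a colouring $\varphi:E(F_0)\to[m]$ *realised* if each edge $f$ of $F_0$ lies in $G_{\varphi(f)}$. Let $R$ be the number of realised non-constant colourings, and let $k$ be the number of layers that contain $F_0$. Then
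$$|\mathbf 1_{\{F_0\subset G\}}-k|\le R.$$
Indeed, if $k=0$ and $F_0\subset G$, then $R\ge1$. If $k\ge1$, then $R\ge k^e-k\ge k-1$.

Take expectations, group the colourings by their colour classes, and sum over the at most $n^v$ choices of $F_0$. Since the layers are independent,
$$\mathbb E|\mathcal N-\tilde S|\le n^v\sum_{\{D_1,\dots,D_r\}}\ \prod_{j=1}^r w(D_j),\qquad w(D):=m\,\mathbb P\big(D\subset E(G_1)\big).$$
The sum runs over the partitions of $E(F_0)$ into $r\ge2$ non-empty classes. Their number depends only on $F$, so it suffices to show that each partition satisfies
$$\prod_{j=1}^r w(D_j)=o(n^{1/\alpha-v}).\tag{5}$$

**One class.** A given set of $s+1$ vertices lies in a layer with conditional probability at most $(\tilde X/n)^{s+1}$. So if $D$ touches at least $s+1$ vertices and has at least $t$ edges, then
$$w(D)\le C\,n^{-s}\,\mathbb E[\tilde X^{s+1}Q^t].\tag{6}$$
For $0\le\tau\le s+1$ we have $\tilde X^{s+1}\le n^\tau X^{s+1-\tau}(\tilde X/n)^\tau$. Also $\tilde X/n\le1$ and $\tilde X/n\to0$. By dominated convergence, for such $D$ and $\tau$,
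$$\mathbb E[X^{s+1-\tau}Q^t]<\infty\quad\Longrightarrow\quad w(D)=\begin{cases}O(n^{-s}),&\tau=0,\\ o(n^{\tau-s}),&\tau>0.\end{cases}\tag{7}$$

**Proof of (5) under (A).** Since $F_0$ is connected and $r\ge2$, some two adjacent edges $xy$ and $xz$ lie in different classes. By 2-connectivity, $F_0-x$ has a spanning tree. Add $xy$ and $xz$ to this tree and call the resulting edge set $U$.

The set $U$ has $v$ edges, and its only cycle contains both $xy$ and $xz$. Hence every $U\cap D_j$ is a forest. Put $s_j=|U\cap D_j|$. Then
$$\sum_j s_j=v,\qquad 0\le s_j\le v-1,$$
and $D_j$ has at least $s_j$ edges and touches at least $s_j+1$ vertices. The last statement also holds when $s_j=0$, because $D_j$ is non-empty.

Put $Z=X^{1-1/(\alpha v)}Q$, so that (A) reads $\mathbb E[XZ^{v-1}]<\infty$. For $0\le s\le v-1$, the variable
$$X^{s+1-s/(\alpha v)}Q^s=XZ^s\le X+XZ^{v-1}$$
is integrable. Apply (7) to $D_j$ with $s=t=s_j$ and $\tau=s_j/(\alpha v)\le s_j$. The exponents $\tau-s$ sum to $1/\alpha-v$, and at least one $\tau$ is positive. This proves (5).

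**Proof of (5) under (K).** Define $s_j\in\{1,\dots,v-1\}$ by
$$\binom{s_j}2<|D_j|\le\binom{s_j+1}2 .$$
Then $D_j$ has at least $t_{s_j}$ edges and touches at least $s_j+1$ vertices. Since $r\ge2$, we have $\sum s_j^2<(\sum s_j)^2$, and so
$$\binom v2=\sum_j|D_j|\le\sum_j\binom{s_j+1}2<\binom{1+\sum_js_j}2 .$$
Thus $\sum_js_j\ge v$.

Apply (7) to $D_j$ with $s=s_j$, $t=t_s$ and $\tau=t_s/(\alpha e)$. This is allowed because $0<\tau\le vt_s/e\le s(s+1)/(v-1)\le s+1$. Since $\sum_jt_{s_j}\le e$, the exponents $\tau-s$ sum to at most $1/\alpha-v$. This proves (5). ∎

## 3. Replacing the counts by their conditional means

**Proposition 2.** *If $F$ is balanced, $0<\alpha<2$ and (1) holds, then $S-S^*=o_P(m^{1/\alpha})$.*

*Proof.* We first bound $V:=\operatorname{Var}(N\mid X,Q)$ by the standard second-moment computation (compare [6, Lemma 3.5] and [1, proof of Remark 1]).

Condition on $(X,Q)$. The indicators of edge-disjoint copies of $F$ in $K_X$ are independent. Now take two copies that share an edge and exactly $j\ge2$ vertices. As $F$ is balanced, they share at most $je/v$ edges, so their covariance is at most $Q^{2e-je/v}$. There are at most $CX^{2v-j}$ such pairs. Hence
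$$V\le C\sum_{j=2}^v (X^vQ^e)^{2-j/v}.$$
If $X\ge v$, then $\binom Xv\ge(X/v)^v$ gives $X^vQ^e\le v^vN^*$. If $X<v$, then $V=0$. In both cases
$$V\le C(1+N^*)^{2-2/v}.$$

Choose $\theta\in(\alpha/2,1)$ so close to $\alpha/2$ that $(2-2/v)\theta<\alpha$. By (1), $N^*$ has finite moments of all positive orders below $\alpha$, so $\mathbb EV^\theta<\infty$.

Given all the pairs $(X_i,Q_i)$, the differences $N_i-N_i^*$ are independent and centred. Their conditional variances $V_i$ are distributed as $V$. Apply Chebyshev's inequality conditionally, and then use $\min(1,y)\le y^\theta$ and $(\sum V_i)^\theta\le\sum V_i^\theta$. For every $\varepsilon>0$,
$$\mathbb P\big(|S-S^*|>\varepsilon m^{1/\alpha}\big)\le\mathbb E\min\Big(1,\frac{\sum_iV_i}{\varepsilon^2m^{2/\alpha}}\Big)\le\frac{m\,\mathbb EV^\theta}{\varepsilon^{2\theta}m^{2\theta/\alpha}}.$$
The right side tends to $0$ because $2\theta>\alpha$. ∎

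## 4. Proof of the theorem

By construction $0\le\tilde N_i\le N_i$, and $\tilde N_i=N_i$ unless $X_i>n$.

**(i)** By the Cauchy–Schwarz inequality and (4),
$$\mathbb E|S-\tilde S|\le m\,\mathbb E[N\mathbf 1_{\{X>n\}}]\le m\sqrt{\mathbb E[N^2]\,\mathbb P(X>n)}=o(\sqrt m).$$
With Proposition 1 this gives $\mathbb E|\mathcal N-S|=o(\sqrt m)$. Hence $\mathcal N-\mathbb E\mathcal N=S-\mathbb ES+o_P(\sqrt m)$. The central limit theorem for the i.i.d. sum $S$ completes the proof.

**(ii)** By (4), $\mathbb P(\tilde S\ne S)\le m\,\mathbb P(X>n)\to0$. With Propositions 1 and 2 this gives
$$\mathcal N-S^*=(\mathcal N-\tilde S)+(\tilde S-S)+(S-S^*)=o_P(m^{1/\alpha}).$$
The stable limit now follows from (2). ∎

## 5. Two cases that need no mixed moments

**Corollary.** *Suppose that $F$ is a cycle, or that $X$ and $Q$ are independent. Then the theorem holds without assuming (A) or (K).*

For independent $X$ and $Q$, part (i) is [1, Corollary 1(i)]. When $\mathbb P(X>t)\sim bt^{-\gamma}$ and $\gamma=\alpha v\in(1,2v)$, part (ii) removes the restriction $1+(v-1)(1-\frac1{\alpha e})<\gamma$ from [1, Corollary 1(ii)]. For triangles, for example, it extends the range of that corollary from $2<\gamma<6$ to $1<\gamma<6$.

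*Proof.* We claim that in both cases
$$\mathbb P(XQ>t)\le C\,\mathbb P(N^*>ct^v)\qquad(t\ge v).\tag{8}$$
Recall that $N^*\ge(X/v)^vQ^e$ when $X\ge v$. For a cycle $e=v$, and (8) follows. For independent $X$ and $Q$, choose $q>0$ with $\mathbb P(Q\ge q)>0$, which is possible because $N$ is not almost surely zero. Then
$$\mathbb P(X>t)\,\mathbb P(Q\ge q)\le\mathbb P\big(N^*>q^e(t/v)^v\big),$$
and (8) follows from $XQ\le X$.

In part (i), we have $\mathbb E[(N^*)^2]\le\mathbb E[N^2]<\infty$, so (8) gives $\mathbb E[(XQ)^{2v}]<\infty$. With $\lambda=(v-1)/(2v)$, the integrand in (A) is
$$X^{1-\lambda}(XQ)^{2v\lambda}\le X+(XQ)^{2v}.$$
So (A) holds automatically.

In part (ii), it suffices to show that $\mathcal N-\tilde S=o_P(n^{1/\alpha})$, since (A) and (K) were used only for this. Put $u=n^{1/(\alpha v)}$ and fix $L\ge v$. Erase the edges of every layer with $X_iQ_i>Lu$. By (1) and (8), the probability that any layer changes is at most $CL^{-\alpha v}$, with $C$ independent of $L$.

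The new layers follow the same model with $Q'=Q\mathbf 1_{\{XQ\le Lu\}}$ in place of $Q$. For them, (6) with $t=s$ gives
$$w(D)\le C\,n^{s/(\alpha v)-s}\,\mathbb E\big[X\,(XQ'/u)^s\big].$$
The expectation equals $\mathbb EX$ for $s=0$. For $s\ge1$ it tends to $0$, because the integrand tends to $0$ and is at most $L^sX$. These are exactly the bounds used to prove (5) under (A), so the conclusion of Proposition 1 holds for the new layers. For the original layers it follows that, for every $\varepsilon>0$,
$$\limsup_{n\to\infty}\mathbb P\big(|\mathcal N-\tilde S|>\varepsilon n^{1/\alpha}\big)\le CL^{-\alpha v}.$$
Letting $L\to\infty$ completes the proof. ∎

**A note on sources.** The unicyclic subgraph in Section 2 shows that the ranks of the colour classes of a 2-connected graph sum to at least $v$. That inequality is proved differently in [1], and goes back in substance to Whitney's work on non-separable graphs [9]. The use of fractional moments in Section 3 is a standard device for heavy-tailed sums.
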